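\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SUP}{\mathrm{SUP}}
\newcommand{\SUPR}{\mathrm{SUP}^{\mathrm{R}}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}

\title{Simple Contracts for Many Tasks and Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal matches $N$ agents to $M$ tasks. Agents privately know their costs and success probabilities, and their effort is hidden. With one task the optimal mechanism is simple. With several it may fail to exist, and the known approximation scheme requires constant $N$. We show that simple mechanisms are approximately optimal for all $N$ and $M$ when private information is independent across agents and tasks. Deterministic posted contracts earn a third of the supremum Bayesian profit if types that are cheaper to motivate are also more likely to succeed. In general their approximation ratio is $\Theta(\kappa)$, where $\kappa$ measures the failure of this condition. If the principal can attach a useless but verifiable requirement to a contract, a dominant-strategy mechanism earns an eighth of the supremum with no condition on the marginal distributions. This result extends to arbitrary actions and outcomes when payments are bounded by rewards. Without such requirements, dominant-strategy mechanisms lose a factor $\Theta(\log M/\log\log M)$ in the worst case. Our approximation algorithms run in time polynomial in the size of the marginals, although each agent has exponentially many types.
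\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

A principal who outsources work usually knows neither how capable the candidates are nor how hard they will try. Contract design under both kinds of uncertainty is difficult already for one agent and one task. Optimal deterministic menus are hard to compute~\cite{GSW21,CMG22}, and tractability is recovered only through lotteries over contracts~\cite{CMG23}.

Bollini, Castiglioni and Marchesi~\cite{BCM26} recently asked when private information and competition among agents are compatible with simple mechanisms. They consider tasks that succeed or fail, and agents with private costs and success probabilities. For one task they obtain an optimal mechanism in the style of Myerson~\cite{Mye81}, which can be implemented in dominant strategies. For several tasks they show that the supremum profit need not be attained, and they regard simple mechanisms as unlikely. Their approximation scheme solves a linear program over all type profiles and all matchings, so it is efficient only for a constant number of agents.

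Auction theory met a similar obstacle and overcame it by approximation: for unit-demand buyers with independent values, posted prices earn a constant fraction of the optimal revenue~\cite{CHMS10,CMS15,CDW16}. Those proofs use the fact that a payment is worth the same to every type. A contract pays only upon success, so its value to the agent is private, and so is the principal's gain from hiring that agent. This leads to our question:
\begin{quote}
Can simple mechanisms compete with the best Bayesian mechanism when many tasks are matched to many agents under both hidden types and hidden effort?
\end{quote}

We answer it in the model of~\cite{BCM26}. As in the auction literature, we add the assumption that an agent's private information is independent across tasks. The cost and the success probability on any one task may be arbitrarily correlated. Our benchmark $\SUP$ is the supremum profit over all randomized Bayesian incentive-compatible mechanisms, with no bound on payments.

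\subsection{Our Contributions}

\paragraph{A task-by-task bound on the optimal profit}
Linking tasks can raise profit by an unbounded factor, so the single-task optima do not bound $\SUP$. We obtain a valid bound by giving the principal one more instrument on each task. This is \emph{red tape}: a verifiable requirement, such as paperwork, that has a known cost to the agent and no value to the principal. The result is a linear program of polynomial size. Our main structural lemma shows that this program has an optimal solution that never pays more than a task is worth (Lemma~\ref{lem:nosubsidy}). Thus the large payments behind the nonexistence result of~\cite{BCM26} disappear from the relaxation, and every assignment in it has nonnegative profit.

\paragraph{Posted contracts: a tight guarantee}
A posted-contract mechanism fixes one success payment for each agent--task pair and lets the agents choose in turn. It is deterministic, has dominant strategies, and uses no red tape. Call the types \emph{aligned} if a type that needs a smaller payment to work is at least as likely to succeed. This holds when only costs are private, when only success probabilities are private, and when abler agents have lower costs. For aligned types we compute posted contracts with profit at least $\SUP/3$. For arbitrary types the guarantee is
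\[
\frac{\SUP}{6(\kappa+1)},
\]
where $\kappa\ge1$ is the largest factor by which alignment fails (Theorem~\ref{thm:posted}). In particular, it is a constant fraction whenever the possible success probabilities of each pair lie within a constant factor of each other. The linear dependence on $\kappa$ is necessary, even with two tasks (Proposition~\ref{prop:kappa}).

\paragraph{Red tape: a constant factor for all distributions}
If the mechanism may itself use red tape, the dependence on $\kappa$ vanishes. We give a polynomial-time dominant-strategy mechanism with profit at least $\SUP/8$, built from one small menu per pair (Theorem~\ref{thm:eight}). The guarantee continues to hold if the benchmark may also use red tape. The same factor is achievable for arbitrary actions, outcomes and multidimensional types on each task, provided that payments never exceed rewards and red tape can be imposed before the assignment (Theorem~\ref{thm:general}).

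\paragraph{The price of dominant strategies}
With one task, Bayesian and dominant-strategy mechanisms earn the same profit~\cite{BCM26}. With $M$ tasks and no red tape, we show that the worst-case ratio between them is $\Theta(\log M/\log\log M)$ (Theorem~\ref{thm:gap}). Hence no dominant-strategy mechanism, however complex, can match Theorem~\ref{thm:eight} without an additional instrument. We leave open whether a \emph{Bayesian} mechanism without red tape can achieve a constant factor in polynomial time for unbounded $\kappa$.

\subsection{Related Work}

Bayesian contracts for one agent are studied in~\cite{ADT21,GSW21,CMG22,CMG23}. The multi-agent algorithms of~\cite{CBCG24,BCM26} enumerate type profiles. They are nearly optimal and do not need independence across tasks, whereas our mechanisms are simple and scale to any number of agents. Multi-project contracts~\cite{ACC25} and bundled contracts for a single agent~\cite{STT26} involve several tasks but no private types.

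Our program is an ex ante relaxation in the sense of~\cite{CHMS10,Ala14}, and the rounding in Section~\ref{sec:eight} follows their approach of scaling down and serving agents sequentially. Lemma~\ref{lem:prophet} is the vertex-additive prophet inequality of Gravin and Wang~\cite{GW19}, adapted to contracts. Our constants should not be read as bounds for auctions, since the option to shirk constrains our benchmark. In auctions, independence across items cannot simply be dropped~\cite{HN19}.

The closest predecessor of our decomposition is due to Haberman, Jagadeesan and Yang~\cite{HJY25}. They prove that separate selling is optimal for an additive buyer with independent values who may return individual goods. The right to shirk plays a similar role here, but exact separation fails (Section~\ref{sec:limits}). That other decisions can stand in for transfers is a familiar idea in the theory of linking and quota mechanisms~\cite{JS07,BK}.

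Screening by wasteful requirements goes back to~\cite{NZ82,Ban97}; see also~\cite{HR08}. Yang~\cite{Yan25} shows that such instruments are useless under positive correlation, and Lemma~\ref{lem:aligned} follows his strategy of retaining only downward incentive constraints. To our knowledge, the two lemmas that handle arbitrary correlation within a task, Lemmas~\ref{lem:nosubsidy} and~\ref{lem:general}, are new.

\section{Preliminaries}

\subsection{Agents and Tasks}

There are $N$ agents and $M$ tasks. An assignment is a matching, and a completed task gives the principal reward $1$. The type of agent $i$ is a vector $\theta_i=(\theta_{i1},\dots,\theta_{iM})$ of \emph{local types}. The $NM$ local types are independent, and each takes at most $K$ values. A local type $k$ has prior probability $\mu_k>0$, success probability $p_k\in[0,1]$ and cost $c_k\in[0,1]$. An agent who works pays $c_k$ and succeeds with probability $p_k$. An agent who shirks pays nothing and fails. The input lists these rational numbers for every pair $(i,j)$. We omit the pair from the notation when it is fixed.

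The \emph{surplus} of $k$ is $s_k\coloneqq p_k-c_k$, and $k$ is \emph{productive} if $s_k>0$. For productive $k$, let $v_k\coloneqq c_k/p_k$ be its critical value, as in~\cite{BCM26}. Let
\[
w_k\coloneqq1-v_k=s_k/p_k
\]
be the largest share of the reward that the principal can retain while inducing effort. We number the productive types of a pair $1,\dots,n$ so that $w_1\ge\dots\ge w_n$, placing larger $p_k$ first in case of ties.

\begin{definition}
The \emph{misalignment} of an instance is the least $\kappa\ge1$ such that, for every pair, $p_l\le\kappa p_k$ whenever $1\le k\le l\le n$. The instance is \emph{aligned} if $\kappa=1$.
\end{definition}

\subsection{Mechanisms}

A mechanism maps the reported types to a finitely supported lottery over matchings and contracts for the matched agents. A contract $(\sigma,h)\in\mathbb R_+^2$ pays $\sigma$ upon success and requires red tape of cost $h$. The agent may walk away, so local type $k$ obtains $[p_k\sigma-c_k-h]_+$, where $[z]_+\coloneqq\max\{z,0\}$. If the agent works, the principal earns $p_k(1-\sigma)$.

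A mechanism is \emph{individually rational} (IR) if $p_k\sigma-c_k-h\ge0$ for every contract that a truthful agent can receive. Truthful agents then work. It is \emph{Bayesian incentive-compatible} (BIC) if truthful reporting maximizes each agent's expected utility when the others are truthful. It is \emph{dominant-strategy incentive-compatible} (DSIC) if this holds for every report of the others, in expectation over the mechanism's coins. In both notions, an agent who misreports may decide whether to work after seeing the task and the contract.

Let $\SUPR$ be the supremum expected profit of BIC and IR mechanisms, and let $\SUP\le\SUPR$ be the supremum over those with $h\equiv0$. The latter is the benchmark of~\cite{BCM26}, who show in their Appendix~C that randomizing payments does not change it.

\section{A Task-by-Task Bound on the Optimal Profit}
\label{sec:bound}

We first replace the influence of all other tasks on a given pair by red tape. We then show that payments above the reward can be eliminated from the resulting problem.

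\subsection{Decomposing a mechanism}

Fix a pair. An \emph{option} is a triple $(x,q,b)\in[0,1]\times\mathbb R\times\mathbb R_+$. Here $x$ is the probability of assignment, $q$ is the principal's retained share $1-\sigma$ weighted by that probability, and $b$ is the expected red tape. A \emph{local solution} gives each productive type $k$ an option $(x_k,q_k,b_k)$ such that
\begin{equation}\label{eq:local}
x_ks_k-q_kp_k-b_k\ \ge\ [x_ls_k-q_lp_k-b_l]_+\qquad\forall k,l\in[n].
\end{equation}
Its profit and load are $\Pi\coloneqq\sum_k\mu_kp_kq_k$ and $X\coloneqq\sum_k\mu_kx_k$. Note that~\eqref{eq:local} implies $p_kq_k\le x_ks_k$. Let $\LP$ be the value of the following linear program, whose variables are one local solution per pair:
\begin{equation}\label{eq:lp}
\max\ \sum_{i,j}\Pi_{ij}\qquad\text{s.t.}\qquad\sum_jX_{ij}\le1\quad\forall i,\qquad\sum_iX_{ij}\le1\quad\forall j.
\end{equation}

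\begin{lemma}\label{lem:bound}
$\SUPR\le\LP$.
\end{lemma}
\begin{proof}
Fix a BIC and IR mechanism and a pair $(i,j)$. For each local type $k$, productive or not, consider the following experiment. Agent $i$ reports $k$ for task $j$, while the other $NM-1$ local types are drawn from the prior and reported truthfully. Let $I$ indicate that $i$ receives $j$, let $(\sigma,h)$ be its contract, and set
\[
x_k\coloneqq\E[I],\qquad q_k\coloneqq\E[I(1-\sigma)],\qquad e_k\coloneqq\E[Ih].
\]
Let $Z_k$ be the expected utility that $i$ obtains from tasks other than $j$. This quantity does not depend on the true value of $\theta_{ij}$.

Suppose that $\theta_{ij}=k$ and that the agent replaces this coordinate by $l$ in its report. By independence, the other coordinates are distributed as in the experiment for $l$. If it receives $j$, the agent can always work or always walk away. Averaging the BIC constraints over its other coordinates, and using IR on the left, gives
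\[
x_ks_k-q_kp_k-e_k+Z_k\ \ge\ [x_ls_k-q_lp_k-e_l]_++Z_l.
\]
Put $Z^*\coloneqq\max_lZ_l$ and $b_k\coloneqq e_k+Z^*-Z_k\ge0$. Subtracting $Z^*$ shows that $x_ks_k-q_kp_k-b_k\ge x_ls_k-q_lp_k-b_l$ for every $l$. Choosing $l$ with $Z_l=Z^*$ shows that the left-hand side is nonnegative. Hence~\eqref{eq:local} holds.

The pair contributes $\sum_k\mu_kp_kq_k$ to the profit and is matched with probability $\sum_k\mu_kx_k$. An unproductive type has $p_kq_k\le x_ks_k\le0$, so discarding these types does not decrease the profit or increase the load. The load constraints hold because the mechanism outputs a matching.
\end{proof}

For $\lambda\ge0$, let $V_{ij}(\lambda)$ be the maximum of $\Pi-\lambda X$ over the local solutions of pair $(i,j)$. It is attained, being the value of a feasible and bounded linear program. For all $\alpha\in\mathbb R_+^N$ and $\beta\in\mathbb R_+^M$,
\begin{equation}\label{eq:dual}
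\LP\ \le\ \sum_i\alpha_i+\sum_j\beta_j+\sum_{i,j}V_{ij}(\alpha_i+\beta_j),
\end{equation}
and by linear programming duality equality holds for some $\alpha,\beta$.

\subsection{Removing payments above the reward}

An option with $q<0$ pays more than the task is worth. Such options are an obstacle to rounding. If the profit is a small difference between large gains and large losses, then losing a constant fraction of the gains can destroy it. They also cannot just be deleted, since the types that chose them may switch to options with a larger load. We show that they are nevertheless unnecessary.

\begin{lemma}\label{lem:nosubsidy}
For every pair and every $\lambda\ge0$, the value $V(\lambda)$ is attained by a local solution with $q_k\ge0$ for all $k$. Moreover, Program~\eqref{eq:lp} has an optimal solution in which every $q_k$ is nonnegative.
\end{lemma}
\begin{proof}
Take a local solution attaining $V(\lambda)$. Keeping $x$ and $q$ fixed, choose $b\ge0$ to maximize $\sum_kb_k$ subject to~\eqref{eq:local}. The feasible set is compact, and this choice does not affect $\Pi-\lambda X$. Add the option $(x_0,q_0,b_0)\coloneqq(0,0,0)$. Call a convex combination $(x,q,b)$ of these $n+1$ options a \emph{favorite} of type $k$ if it maximizes $xs_k-qp_k-b$ among all such combinations. Option $k$ is a favorite of type $k$. Draw an arc $k\to l$, for $k\in[n]$ and $l\in\{0,\dots,n\}$, if option $l$ is also a favorite of type $k$. We make three observations.

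First, every $k$ has a directed path to $0$. Otherwise, consider the set of types reachable from $k$, including $k$. Each of them strictly prefers its own option to every option outside the set, including option $0$. We could then raise $b_l$ by a common small amount on the set, contradicting maximality.

Second, every arc $k\to l$ satisfies
\begin{equation}\label{eq:slope}
q_k-q_l\ \ge\ \lambda(x_k-x_l)/p_k.
\end{equation}
Otherwise, giving option $l$ to type $k$ would preserve~\eqref{eq:local} and increase $\Pi-\lambda X$.

Third, let $(x,q,b)$ be a favorite of $k$ and $(x,q',b')$ a favorite of $k'$, with the same $x$. Adding the two preference inequalities gives $(q'-q)(p_k-p_{k'})\ge0$. Thus
\begin{equation}\label{eq:mono}
q<q'\quad\Longrightarrow\quad p_k\ge p_{k'}.
\end{equation}

Now fix a path from some type to $0$ and traverse it backwards, joining consecutive options by line segments. This gives a walk in the $(x,q)$-plane that starts at the origin. Label the segment of an arc $k\to l$ by $k$. Every point on it, with $b$ interpolated linearly, is a favorite of $k$. Let $0=\zeta_0<\zeta_1<\cdots$ be the distinct $x$-coordinates of the options on the path, and subdivide the segments at the vertical lines $x=\zeta_t$. Each step of the walk is now vertical or moves to an adjacent line. By~\eqref{eq:slope}, a step labeled $k$ satisfies $\Delta q\ge\lambda\Delta x/p_k$. In particular, vertical and rightward steps never go down.

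Call a visit a \emph{record} if it is strictly lower than all earlier visits to the same vertical line. A first visit to a line is a record. We claim that every record other than the starting point is reached by a rightward step.

Consider the first record that violates the claim. A vertical step cannot produce a record. So it is reached by a leftward step, with some label $k$, from $(\zeta_t,y)$ to $(\zeta_{t-1},y')$. Let $(\zeta_t,z)$ be the lowest point visited so far on the line $x=\zeta_t$, so that $z\le y$. The first visit to this point was an earlier record, and $t\ge1$. It was therefore reached by a rightward step, with some label $k'$, from a point $(\zeta_{t-1},z')$. Since our new point is a record, $y'<z'$, and~\eqref{eq:mono} gives $p_k\ge p_{k'}$. Writing $\delta\coloneqq\zeta_t-\zeta_{t-1}$, we obtain
\[
y-y'\ \le\ \frac{\lambda\delta}{p_k}\ \le\ \frac{\lambda\delta}{p_{k'}}\ \le\ z-z'\ <\ y-y',
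\]
a contradiction. This proves the claim.

The first visit with $q<0$, if any, would be a record. It would thus be reached by a rightward step from a point with $q\ge0$, which is impossible. Hence every $q_k$ is nonnegative.

Finally, add the constraints $q_k\ge0$ to Program~\eqref{eq:lp}. We have shown that this leaves every function $V_{ij}$ unchanged. By duality with respect to the load constraints, the value of the program is unchanged too.
\end{proof}

\section{Posted Contracts}
\label{sec:posted}

A \emph{cutoff} for a pair is an index $m\in[n]$. It posts the contract $(v_m,0)$, and we call the local types $1,\dots,m$ \emph{willing}. Working under this contract gives nonnegative utility to willing types and nonpositive utility to all others. A pair may also have no offer, in which case no type is willing.

The \emph{posted-contract mechanism} visits the agents in an arbitrary fixed order. Among the remaining tasks for which its reported local type is willing, each agent receives one of highest reported utility, with ties broken by index. If there is none, it stays unmatched. An agent cannot affect the offers it faces, and a truthful report selects a best one. The mechanism is therefore DSIC and IR.

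For a cutoff $m$, define
\[
\pi_m\coloneqq w_m\sum_{k\le m}\mu_kp_k,\qquad \xi_m\coloneqq\sum_{k\le m}\mu_k,\qquad \rho_m\coloneqq w_m\min_{k\le m}p_k.
\]
These are the expected profit of the offer in isolation, the probability of a willing type, and the smallest profit from a willing type. Note that $\pi_m\ge\rho_m\xi_m$.

\subsection{Choosing the payments}

We choose cutoffs under which every assignment covers a price for the agent plus a price for the task, following~\cite{GW19}.

\begin{definition}
A function $f:\mathbb R_+\to\mathbb R_+$ is \emph{admissible} for a pair if it is the maximum of zero and at most $K$ strictly decreasing affine functions, and whenever $f(\lambda)>0$ there is a cutoff $m$ with $\rho_m\ge\lambda$ and $\pi_m-\lambda\xi_m\ge f(\lambda)$.
\end{definition}

\begin{lemma}\label{lem:prophet}
Given admissible functions $f_{ij}$ with rational coefficients, one can compute in polynomial time vectors $\alpha,\beta\ge0$ and a posted-contract mechanism with profit at least
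\[
R\coloneqq\sum_{i,j}f_{ij}(\alpha_i+\beta_j)=\sum_i\alpha_i=\sum_j\beta_j.
\]
\end{lemma}
\begin{proof}
Minimize the differentiable, convex and coercive function
\[
\frac12\sum_i\alpha_i^2+\frac12\sum_j\beta_j^2+\sum_{i,j}\int_{\alpha_i+\beta_j}^\infty f_{ij}(z)\,dz
\]
over $\alpha,\beta\ge0$. To do so efficiently, write $\lambda_{ij}\coloneqq\alpha_i+\beta_j$ as a sum of nonnegative variables, one for each linear piece of $f_{ij}$ and bounded by its length. Each variable subtracts the integral of $f_{ij}$ over the corresponding initial part of its piece. Since $f_{ij}$ is nonincreasing, filling the pieces in order is optimal. We obtain a convex quadratic program, which can be solved exactly in polynomial time~\cite{KTK80}.

At the minimum,
\begin{equation}\label{eq:fixed}
\alpha_i=\sum_jf_{ij}(\lambda_{ij}),\qquad\beta_j=\sum_if_{ij}(\lambda_{ij}).
\end{equation}
This also holds at a zero coordinate, where the partial derivative is nonnegative by optimality and nonpositive because $f_{ij}\ge0$. If $f_{ij}(\lambda_{ij})>0$, use a cutoff provided by admissibility at $\lambda_{ij}$. Otherwise, make no offer for the pair.

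Let $A_i$ and $B_j$ be the probabilities that agent $i$ and task $j$ are matched. Write the profit of a matched pair as $\lambda_{ij}$ plus an excess, which is nonnegative because $\rho_m\ge\lambda_{ij}$. Let $E_{ij}$ be the event that $j$ remains at $i$'s turn and that $i$ is willing for no other remaining task. This event is independent of $\theta_{ij}$, and on it the pair is matched exactly when $\theta_{ij}$ is willing. Moreover, it occurs whenever both $i$ and $j$ end up unmatched. The expected excess of the pair is thus at least $f_{ij}(\lambda_{ij})(1-A_i-B_j)$. By~\eqref{eq:fixed}, the profit is at least
\[
\sum_i\alpha_iA_i+\sum_j\beta_jB_j+\sum_{i,j}f_{ij}(\lambda_{ij})(1-A_i-B_j)=R.\qedhere
\]
\end{proof}

\subsection{Comparing cutoffs with local solutions}

By~\eqref{eq:dual}, it remains to bound $V$ by an admissible function. For aligned types nothing is lost in this step.

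\begin{lemma}\label{lem:aligned}
If the instance is aligned, then $f(\lambda)\coloneqq[\max_m(\pi_m-\lambda\xi_m)]_+$ is admissible and $V(\lambda)\le f(\lambda)$ for all $\lambda\ge0$.
\end{lemma}
\begin{proof}
The sequences $w_k,p_k,s_k$ are nonincreasing, and $\rho_m=s_m$. Suppose that $f(\lambda)>0$ and let $m$ attain the maximum. If $s_m<\lambda$, then $m\ge2$ and cutoff $m-1$ is strictly better. Hence $\rho_m\ge\lambda$, which proves admissibility.

Take any local solution. A type with $s_k<\lambda$ has $p_kq_k-\lambda x_k\le0$, so we only count the prefix $1,\dots,n'$ of types with $s_k\ge\lambda$. Put $u_k\coloneqq x_kw_k-q_k-b_k/p_k\ge0$. For $k<l$, constraint~\eqref{eq:local} and $p_k\ge p_l$ give
\[
u_k\ \ge\ x_lw_k-q_l-b_l/p_k\ \ge\ u_l+x_l(w_k-w_l).
\]
Define $\bar x_k\coloneqq\max_{k\le l\le n'}x_l$ and $\bar u_k\coloneqq\sum_{l=k+1}^{n'}\bar x_l(w_{l-1}-w_l)$. We show $u_k\ge\bar u_k$ by backward induction. This is clear for $k=n'$. For $k<n'$, pick $l\in\{k+1,\dots,n'\}$ with $x_l=\bar x_{k+1}$. Then $\bar x_{k+1}=\dots=\bar x_l=x_l$, and so $u_k\ge\bar u_l+x_l(w_k-w_l)=\bar u_k$.

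Since $p_kq_k\le x_ks_k-p_ku_k$, it follows that
\[
\Pi-\lambda X\ \le\ \sum_{k\le n'}\mu_k\bigl(\bar x_k(s_k-\lambda)-p_k\bar u_k\bigr).
\]
The right-hand side is linear in $\bar x$, and equals $\pi_m-\lambda\xi_m$ when $\bar x$ is the indicator of $\{1,\dots,m\}$. The nonincreasing vector $\bar x$ is a convex combination of these indicators and zero, so the right-hand side is at most $f(\lambda)$.
\end{proof}

Without alignment, the types no longer lie on a monotone curve. The key is that utility divided by surplus is still monotone, now in two coordinates. Each of its level sets yields a cutoff.

\begin{lemma}\label{lem:general}
The function $f(\lambda)\coloneqq[\max_m\pi_m(1-\lambda/\rho_m)]_+$ is admissible, and $V(2\kappa\lambda)\le2(\kappa+3)f(\lambda)$ for all $\lambda\ge0$.
\end{lemma}
\begin{proof}
Admissibility follows from $\xi_m\le\pi_m/\rho_m$. By Lemma~\ref{lem:nosubsidy}, some local solution with $q\ge0$ attains $V(2\kappa\lambda)$. Let $H\coloneqq\{k:s_k>2\kappa\lambda\}$. Types outside $H$ contribute at most zero, so $V(2\kappa\lambda)\le\sum_{k\in H}\mu_kp_kq_k$. For $s,w>0$, define
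\[
g(s,w)\coloneqq\max_l\Bigl[x_l-\frac{q_l}{w}-\frac{b_l}{s}\Bigr]_+.
\]
Because $q,b\ge0$, this function takes values in $[0,1]$ and is nondecreasing in both arguments. Dividing~\eqref{eq:local} by $s_k$ gives $g(s_k,w_k)=x_k-q_k/w_k-b_k/s_k$. With $\tau\coloneqq\kappa+1$, we therefore have
\begin{equation}\label{eq:increment}
g(s_k,\tau w_k)-g(s_k,w_k)\ \ge\ \Bigl(1-\frac1\tau\Bigr)\frac{q_k}{w_k}\ =\ \frac\kappa\tau\cdot\frac{p_kq_k}{s_k}.
\end{equation}

For $\ell\in[0,1]$, let $H_\ell\coloneqq\{k\in H:g(s_k,w_k)\le\ell<g(s_k,\tau w_k)\}$. Suppose that $H_\ell$ is nonempty, and let $m$ be its largest element. No $k\in H_\ell$ satisfies both $s_k\ge s_m$ and $w_k\ge\tau w_m$, since this would give $g(s_k,w_k)\ge g(s_m,\tau w_m)>\ell$. So either $s_k=p_kw_k<\tau p_kw_m$, or $s_k<s_m=p_mw_m\le\kappa p_kw_m$. In both cases $s_k\le\tau p_kw_m$. Furthermore, $\rho_m\ge s_m/\kappa>2\lambda$, which implies $\pi_m\le2f(\lambda)$. Hence
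\[
\sum_{k\in H_\ell}\mu_ks_k\ \le\ \tau\pi_m\ \le\ 2\tau f(\lambda).
\]
Integrating over $\ell$ and using~\eqref{eq:increment},
\[
\sum_{k\in H}\mu_kp_kq_k\ \le\ \frac\tau\kappa\int_0^1\sum_{k\in H_\ell}\mu_ks_k\,d\ell\ \le\ \frac{2(\kappa+1)^2}{\kappa}f(\lambda)\ \le\ 2(\kappa+3)f(\lambda).\qedhere
\]
\end{proof}

In both lemmas we take $f\equiv0$ for a pair with no productive type. We can now state our guarantee for posted contracts.

\begin{theorem}\label{thm:posted}
For any $N$ and $M$, one can compute in polynomial time a deterministic, DSIC and IR posted-contract mechanism, without red tape, whose profit is at least
\[
\frac{\SUPR}{6(\kappa+1)}\ \ge\ \frac{\SUP}{6(\kappa+1)}.
\]
If the instance is aligned, the profit is at least $\SUPR/3\ge\SUP/3$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:prophet} to the functions of Lemma~\ref{lem:general}. Using $(2\kappa\alpha,2\kappa\beta)$ in~\eqref{eq:dual} gives $\LP\le4\kappa R+2(\kappa+3)R=6(\kappa+1)R$. In the aligned case, use the functions of Lemma~\ref{lem:aligned} and the multipliers $(\alpha,\beta)$ to get $\LP\le3R$. Lemma~\ref{lem:bound} completes the proof.
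\end{proof}

\section{A Constant Approximation with Red Tape}
\label{sec:eight}

If red tape is available, we can offer the options of Program~\eqref{eq:lp} directly. The remaining difficulty is that an agent can perform only one task, so it may misreport on one task to improve its chances on another. We let the agent make this trade-off itself, and show that it often has no trade-off to make.

\subsection{Binary effort}

Compute an optimal solution of Program~\eqref{eq:lp} with $q\ge0$, which exists by Lemma~\ref{lem:nosubsidy}. For each pair and each productive type $k$ with $x_k>0$, create a \emph{ticket} that assigns the task with probability $x_k/4$ under the contract
\[
\sigma_k\coloneqq1-q_k/x_k,\qquad h_k\coloneqq b_k/x_k.
\]
We have $v_k\le\sigma_k\le1$. If $x_k=0$, then~\eqref{eq:local} forces $q_k=b_k=0$. Such types get the empty ticket, as do unproductive types, for which we set $x_k\coloneqq0$. Ticket $l$ is worth $\frac14[x_ls_k-q_lp_k-b_l]_+$ to type $k$. Thus every local type weakly prefers its own ticket to all other tickets of the pair.

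The mechanism visits the agents in a fixed order. A \emph{portfolio} for the current agent specifies, for each remaining task, a probability distribution over that pair's tickets and the empty ticket. It is feasible if the resulting assignment probabilities sum to at most one over all tasks. The mechanism selects a portfolio for the reported type as follows.
\begin{enumerate}
\item If the agent's own tickets for all remaining tasks form a feasible portfolio, select it.
\item Otherwise, compute a feasible portfolio of maximum utility by linear programming. Replace tickets of zero utility by the empty ticket. Then, on each task whose assignment probability exceeds that of the agent's own ticket, use the own ticket instead.
\end{enumerate}
It then draws at most one task and contract, with the probabilities given by the portfolio.

\begin{theorem}\label{thm:eight}
For any $N$, $M$ and $\kappa$, this mechanism is DSIC and IR, runs in polynomial time, and has profit at least $\SUPR/8\ge\SUP/8$.
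\end{theorem}
\begin{proof}
The replacements in Step~2 preserve feasibility and do not decrease utility. Hence a truthful agent gets a best feasible portfolio in both steps. The set of feasible portfolios does not depend on its report, so the mechanism is DSIC. Every nonempty ticket that is used is the agent's own or has positive utility, so it is IR. All linear programs involved have polynomial size.

In both steps, agent $i$ receives task $j$ with probability at most $x_{\theta_{ij}}/4$. Task $j$ is therefore assigned with total probability at most $\sum_iX_{ij}/4\le1/4$, and it remains at $i$'s turn with probability at least $3/4$. By Markov's inequality and $\sum_{j'}X_{ij'}\le1$, the event
\[
\sum_{j'\ne j}x_{\theta_{ij'}}\le3
\]
has probability at least $2/3$. These two events and $\theta_{ij}$ are mutually independent. When both events occur, Step~1 applies, and the conditional expected profit of the pair is $\Pi_{ij}/4$. In every other case its profit is nonnegative, because no payment exceeds one. The total profit is thus at least
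\[
\frac34\cdot\frac23\cdot\frac14\sum_{i,j}\Pi_{ij}=\frac{\LP}{8}\ge\frac{\SUPR}{8}.\qedhere
\]
\end{proof}

\subsection{Arbitrary actions and outcomes}

We now give each task a finite set of outcomes with a reward vector $r\ge0$. A local type $k$ has a finite set $\mathcal A_k$ of hidden actions, each with a cost $c_{k,a}\ge0$ and an outcome distribution $F_{k,a}$. Some action has zero cost. Local types remain independent and are listed explicitly. A contract is a vector $t$ of outcome payments, and it is \emph{bounded} if $0\le t\le r$. The mechanism recommends an action, and incentive compatibility covers joint deviations in the report and the action.

In this setting red tape is incurred after reporting and before the assignment is drawn, like the cost of an application. Accordingly, IR is required in expectation over the mechanism's coins.

\begin{theorem}\label{thm:general}
With arbitrary actions and outcomes, there is a polynomial-time DSIC and IR mechanism, using bounded contracts and red tape, that earns at least $1/8$ of the profit of every BIC mechanism with bounded contracts. The latter may also use red tape.
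\end{theorem}
\begin{proof}
We redefine local solutions using the usual linearization of randomized menus~\cite{CMG23}. For each local type $l$, the variables are $b_l\ge0$ and, for each $a\in\mathcal A_l$, a probability $y_{l,a}\ge0$ and a vector $0\le z_{l,a}\le y_{l,a}r$. We require $x_l\coloneqq\sum_ay_{l,a}\le1$. Define
\[
T_k\coloneqq\sum_{a\in\mathcal A_k}\bigl(F_{k,a}\cdot z_{k,a}-c_{k,a}y_{k,a}\bigr),\qquad
U_k(l)\coloneqq\sum_{a\in\mathcal A_l}\max_{a'\in\mathcal A_k}\bigl(F_{k,a'}\cdot z_{l,a}-c_{k,a'}y_{l,a}\bigr).
\]
The zero-cost action ensures $U_k(l)\ge0$. Replace~\eqref{eq:local} by
\begin{equation}\label{eq:localgeneral}
T_k-b_k\ \ge\ [U_k(l)-b_l]_+\qquad\forall k,l,
\end{equation}
and let $\Pi\coloneqq\sum_k\mu_k\sum_aF_{k,a}\cdot(y_{k,a}r-z_{k,a})$. With one auxiliary variable for each maximum, Program~\eqref{eq:lp} remains a linear program of polynomial size.

Given a BIC mechanism, run the experiment of Lemma~\ref{lem:bound} with report $l$. Let $y_{l,a}$ be the probability that $i$ receives $j$ with recommendation $a$, and let $z_{l,a}$ be the expectation of the payment vector times the indicator of this event. Let $Z_l$ be the agent's expected utility from other tasks minus its expected red tape. A deviating agent can choose its action as a function of the recommendation, so $T_k+Z_k\ge U_k(l)+Z_l$. Setting $b_k\coloneqq\max_lZ_l-Z_k$ and using $U_k(l)\ge0$ gives~\eqref{eq:localgeneral}. The value of the program therefore bounds the mechanism's profit.

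Conversely, take an optimal solution. Ticket $l$ requires red tape $b_l/4$. For each $a$ with $y_{l,a}>0$, it assigns the task under the bounded contract $z_{l,a}/y_{l,a}$ with probability $y_{l,a}/4$. Constraint~\eqref{eq:localgeneral} with $l=k$ shows that action $a$ is a best response of type $k$ to the contract $z_{k,a}/y_{k,a}$. We recommend this action on the agent's own ticket, and a best response on other tickets. The remaining constraints show that each type weakly prefers its own ticket to all others, including the empty one.

Run the portfolio mechanism with these tickets, imposing the portfolio's expected red tape. It is DSIC as before, and IR because the empty portfolio is feasible. Bounded contracts give nonnegative profit under every action, so the profit estimate of Theorem~\ref{thm:eight} applies unchanged.
\end{proof}

\section{Limits of Mechanisms Without Red Tape}
\label{sec:limits}

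We return to binary effort and exclude red tape. Both lower bounds use an \emph{auxiliary task} with $p=c=1$ for every agent. It creates no surplus. However, assigning it with probability $1/N$ and payment $1+Nz$ transfers $z$ to an agent in expectation, and this can be done for all agents on disjoint events. The principal can thus pay weak agents to stay away from the other tasks.

\subsection{Posted contracts}

The first bound holds for every mechanism that approaches each agent at most once, offers payments for some of the remaining tasks, and lets the agent take a best offer or leave. The order and the payments may be adaptive and random, and ties may be broken arbitrarily.

\begin{proposition}\label{prop:kappa}
For every $\kappa>6$, there is an instance with misalignment $\kappa$ and $M=K=2$ in which every such mechanism earns at most $90\,\SUP/\kappa$.
\end{proposition}
\begin{proof}
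Let $\eta\coloneqq6/\kappa$ and $N\coloneqq\lceil1/\eta\rceil$. On task $1$, an agent is \emph{strong} with probability $\eta$ and has $(p,c)=(1,1/2)$. Otherwise it is \emph{weak} and has $(p,c)=(1/\kappa,0)$. Task $2$ is auxiliary.

\paragraph{Optimal profit}
Give task $1$, with payment $3/4$, to the first agent who reports being strong. Transfer $z\coloneqq3/(4\kappa)=\eta/8$ to every earlier agent, or to all agents if nobody makes this report. An agent who is reached gets $z$ by reporting weak. By reporting strong, it gets $1/4\ge z$ if strong and $z$ if weak. So the mechanism is BIC and IR. Each agent reached contributes at least $\eta/4-z=\eta/8$ in expectation, and the expected number of agents reached is $(1-(1-\eta)^N)/\eta$. Hence $\SUP\ge(1-1/e)/8>7/90$.

\paragraph{Profit of posted contracts}
Task $2$ yields no positive profit, and a weak agent yields at most $1/\kappa$ on task $1$. A strong agent works on task $1$ only for a payment of at least $1/2$. A weak agent who receives such an offer has positive utility from it, and so takes one of the two tasks. A strong agent can therefore perform task $1$ only if one of the first two recipients of such an offer is strong. This has probability at most $2\eta$, so the profit is at most $1/\kappa+\eta=7/\kappa$.
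\end{proof}

The example also shows why the single-task optima do not bound $\SUP$. Without task $2$, the interim allocation is nonincreasing in the critical value~\cite{BCM26}. The winner is then strong with probability at most $\eta$, and the profit is at most $4/\kappa$. Adding a worthless task thus multiplies the optimal profit by $\Omega(\kappa)$.

\subsection{Dominant-strategy mechanisms}

Under BIC, a weak agent must be compensated for its \emph{average} chance of winning a task by misreporting. Under DSIC, it must be compensated for its chance on the \emph{best} task given the other reports. We turn this difference into an unbounded gap.

\begin{theorem}\label{thm:gap}
Without red tape, the worst-case ratio between $\SUP$ and the supremum profit of DSIC and IR mechanisms is $\Theta(\log M/\log\log M)$. The lower bound holds with $K=2$ and identically distributed agents.
\end{theorem}
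\begin{proof}
The upper bound is Lemma~\ref{lem:scaling} in Appendix~\ref{app:omitted}. For the lower bound, take $m\coloneqq M-1$ ordinary tasks, one auxiliary task, and $N\coloneqq m^3$ agents, where $m$ is large. On each ordinary task, an agent is strong with probability $1/N$ and has $(p,c)=(1,1/2)$. Otherwise it is weak and has $(p,c)=(\epsilon,0)$, where $\epsilon\coloneqq(m-1)/(N-1)$.

A \emph{$j$-specialist} is an agent who is strong on task $j$ only. Let $P_1$ be the probability of being a $j$-specialist for a given $j$, and $P_0$ the probability of being weak everywhere. Then
\begin{equation}\label{eq:balance}
\epsilon P_0=(m-1)P_1,\qquad 1-m/N\le NP_1\le1.
\end{equation}
We compute profit as total surplus minus the agents' utility.

\paragraph{Bayesian profit}
Let $\sigma\coloneqq1/(2(1-\epsilon))$ and $z\coloneqq\epsilon\sigma=\sigma-1/2$. Give each ordinary task $j$, with payment $\sigma$, to a uniformly random reported $j$-specialist, if there is one. Such a report wins with probability $\phi\ge1/(1+NP_1)\ge1/2$, by Jensen's inequality. Transfer $\phi z$ to each agent who does not report being a specialist. Every report gives every type expected utility $\phi z$, so the mechanism is BIC. It is also IR. Since $Nz=\frac{N(m-1)}{2(N-m)}=\frac{m-1}{2}+O(1/m)$, its profit is
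\[
\phi\Bigl(\frac{NmP_1}{2}-Nz\Bigr)\ \ge\ \frac14-O(1/m).
\]

\paragraph{Dominant-strategy profit}
Take any DSIC and IR mechanism. Relabeling the agents uniformly at random preserves both properties and the profit, so we may assume that it treats agents symmetrically. Fix an agent $i$ and the types of the others. Let $n_j$ be the number of other $j$-specialists, and let $y_j$ be the probability that $i$ receives $j$ when it reports being a $j$-specialist. Symmetry gives $y_j\le1/(1+n_j)$.

By IR, the payment in that event is at least $1/2$. By DSIC, the type that is weak everywhere must therefore obtain utility at least $\frac\epsilon2\max_jy_j$. All other types have nonnegative utility. Average over the type of $i$. The surplus it creates as a specialist on its own task, minus its total utility, is at most
\[
\frac{P_1}2\sum_jy_j-\frac{\epsilon P_0}2\max_jy_j\ \le\ \frac{P_1}2\min_jy_j\ \le\ \frac{P_1}{2(1+\max_jn_j)},
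\]
where we used~\eqref{eq:balance} and $\sum_jy_j\le(m-1)\max_jy_j+\min_jy_j$.

The remaining surplus is small. Assignments to weak local types create at most $\epsilon m=O(1/m)$ in total. The expected number of agents who are strong on two or more tasks is at most $m^2/N=1/m$. Summing over the agents, the profit is at most
\[
\frac12\,\E\Bigl[\frac1{1+\max_jn_j}\Bigr]+O(1/m)=O\Bigl(\frac{\log\log m}{\log m}\Bigr).
\]
The last step is the standard balls-into-bins estimate, proved in Lemma~\ref{lem:bins}.
\end{proof}

\appendix

\section{Omitted Proofs from Section~\ref{sec:limits}}
\label{app:omitted}

\begin{lemma}\label{lem:scaling}
For every BIC and IR mechanism without red tape and with profit $P\ge0$, there is a DSIC and IR mechanism without red tape and with profit $\Omega(P\log\log M/\log M)$.
\end{lemma}
\begin{proof}
Let $L_i(\theta_i)$ be the lottery over tasks and payments that agent $i$ faces when it reports $\theta_i$, averaged over the other agents' types. Let $x_{ij}(\theta_i)$ be the probability of task $j$ in this lottery. Discard the agents whose expected contribution to the profit is negative, keeping the lotteries of the others unchanged. Choose an integer $k\ge3$ with $k=O(\log M/\log\log M)$ and $(e/k)^k\le1/(2M)$.

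Say that $i$ is \emph{served} if $\sum_{i'\ne i}x_{i'j}(\theta_{i'})\le k$ for every $j$. Give each served agent the lottery $L_i(\theta_i)$ with all assignment probabilities divided by $k+1$, and give the other agents nothing. If any agent is served, then $\sum_ix_{ij}(\theta_i)\le k+1$ for every $j$. The new probabilities thus form a fractional bipartite matching, which is a convex combination of matchings. Payments are drawn conditionally on the assigned tasks.

Whether $i$ is served does not depend on its report, and by BIC it weakly prefers its own lottery to that of any other type. The mechanism is therefore DSIC, and it inherits IR. For each $j$, the sum $\sum_{i'\ne i}x_{i'j}(\theta_{i'})$ has independent terms in $[0,1]$ and mean at most one. By the Chernoff bound, it exceeds $k$ with probability at most $(e/k)^k$. So each agent is served with probability at least $1/2$, independently of its type, and the profit is at least $P/(2(k+1))$.
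\end{proof}

\begin{lemma}\label{lem:bins}
In the instance of Theorem~\ref{thm:gap}, $\E[1/(1+\max_jn_j)]=O(\log\log m/\log m)$.
\end{lemma}
\begin{proof}
Let $k\coloneqq\lfloor\ln m/(2\ln\ln m)\rfloor$. For large $m$ we have $(2k)^k\le(\ln m)^k\le\sqrt m$ and $(N-1)P_1\ge1/2$. Since $n_j$ is binomial with parameters $N-1$ and $P_1\le1/N$,
\[
\Pr[n_j\ge k]\ \ge\ \Bigl(\frac{(N-1)P_1}{k}\Bigr)^k\Bigl(1-\frac1N\Bigr)^{N-1}\ \ge\ \frac1{e\sqrt m}.
\]
Conditionally on $n_j$, any other count is binomial with $N-1-n_j$ trials and success probability $P_1/(1-P_1)$. Hence the events $\{n_j\ge k\}$ are pairwise negatively correlated. The number of them that occur has mean at least $\sqrt m/e$ and variance at most its mean. By Chebyshev's inequality, none occurs with probability at most $e/\sqrt m$. The expectation in the statement is therefore at most $1/(1+k)+e/\sqrt m$.
\end{proof}

\end{document}
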